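\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\boldsymbol{v}}
\newcommand{\fe}{\boldsymbol{f}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\fit}{\boldsymbol{\varphi}}
\newcommand{\Dv}{\mathbb{D}\ve}
\newcommand{\Wv}{\mathbb{W}\ve}
\newcommand{\Sym}{\R^{3\times3}_{\mathrm{sym}}}
\newcommand{\PD}{\R^{3\times3}_{>0}}
\newcommand{\LH}{L^2_{\n,\Div}}
\newcommand{\WV}{W^{1,2}_{\n,\Div}}
\newcommand{\WVd}{W^{-1,2}_{\n,\Div}}
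\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\ii}{\int_{\Omega}}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[1]{\langle#1\rangle}

\numberwithin{equation}{section}

\title[A short existence proof for viscoelastic fluids]{A short proof of
large data existence for three-dimensional flows of rate-type viscoelastic
fluids with stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q35, 76A05, 76A10}
\keywords{viscoelasticity; stress diffusion; weak solution; entropy
variable; Galerkin method}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bathory, Bul\'{\i}\v{c}ek and
M\'alek on global weak solutions to a three-dimensional model of
Oldroyd-B/Giesekus type with stress diffusion. The hypotheses and the
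conclusions are unchanged. The Galerkin method is applied to the velocity
and to the derivative of the free energy, and the elastic tensor $\B$ is
recovered from the latter pointwise. The approximations of $\B$ are then
positive definite by construction and obey the exact energy identity. As a
result, one passage to the limit suffices, and it is the one used by Hopf
for the Navier--Stokes equations. No cut-off, regularization, minimum
principle or special basis is needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that the existence theorem of
\cite{BBM}, which concerns incompressible viscoelastic fluids with stress
diffusion, follows from a single Galerkin approximation of the unmodified
equations.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal
$\n$, let $T>0$, and put $Q:=(0,T)\times\Omega$. We write $\Sym$ for the
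symmetric matrices, $\PD$ for the positive definite ones among them, and
$\Dv$, $\Wv$ for the symmetric and the antisymmetric part of $\nn\ve$. Given
the constants
\begin{equation}\label{par}
\gamma\in(0,1),\qquad \mu,\nu,\lambda,\sigma>0,\qquad
\delta_1,\delta_2\ge0,\qquad a\in\R,
\end{equation}
we abbreviate
\begin{align*}
\Sb(\B)&:=\mu(1-\gamma)(\B-\I)+\mu\gamma(\B^2-\B),\\
\Pb(\B)&:=\delta_1(\B-\I)+\delta_2(\B^2-\B).
\end{align*}
The unknowns are the velocity $\ve:Q\to\R^3$, the pressure $p:Q\to\R$ and
the tensor $\B:Q\to\PD$. They are governed by the equations
\begin{gather}
\Div\ve=0,\label{div}\\
\pp_t\ve+(\ve\cdot\nn)\ve=\Div\T+\fe,\qquad
\T=-p\I+2\nu\Dv+2a\Sb(\B),\label{mom}\\
\begin{aligned}
\pp_t\B+(\ve\cdot\nn)\B&+\Pb(\B)-\lambda\Delta\B\\
&=a(\Dv\,\B+\B\,\Dv)+\Wv\,\B-\B\,\Wv
\end{aligned}\label{eqB}
\end{gather}
in $Q$, together with the conditions
\begin{gather}
\ve\cdot\n=0,\quad(\T\n)_\tau=-\sigma\ve_\tau,\quad
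(\n\cdot\nn)\B=\mathbb{O}\qquad\text{on }(0,T)\times\pp\Omega,\label{bc}\\
\ve(0)=\ve_0,\quad\B(0)=\B_0\qquad\text{in }\Omega,\label{ic}
\end{gather}
where the subscript $\tau$ marks the tangential component. Informally, the
result to be proved reads:

\smallskip
{\it Any initial state of finite energy gives rise to a weak solution of
\eqref{div}--\eqref{ic} on the whole of $(0,T)$, and this solution obeys the
energy inequality at every time.}
\smallskip

The exact statement is in Section~\ref{secmain}. In the rest of the
introduction we collect the pointwise facts about the model on which the
proof rests, and we fix the notation.

\subsection{The free energy and the entropy variable}\label{secfree}
The model was derived in \cite{BBM} from the Helmholtz free energy
\[
\psi(\B):=\mu(1-\gamma)(\tr\B-3-\ln\det\B)+\tfrac12\mu\gamma|\B-\I|^2,
\qquad\B\in\PD.
\]
We set $\psi:=+\infty$ on $\Sym\setminus\PD$. If $\B\in\PD$ has the
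eigenvalues $b_1,b_2,b_3$, then $\psi(\B)=\sum_ih(b_i)$, where
\[
h(b):=\mu(1-\gamma)(b-1-\ln b)+\tfrac12\mu\gamma(b-1)^2\ge0.
\]
Since $h$ blows up at $0$ and at $\infty$, the sublevel sets of $\psi$ are
compact subsets of $\PD$. In particular, $\psi$ is lower semicontinuous on
$\Sym$. For $\B\in\PD$ and $\A\in\Sym$ we have
\begin{align}
\psi'(\B)&=\mu(1-\gamma)(\I-\B^{-1})+\mu\gamma(\B-\I),\label{grad}\\
\psi''(\B)\A\cdot\A&=\mu(1-\gamma)|\B^{-\frac12}\A\B^{-\frac12}|^2
+\mu\gamma|\A|^2,\label{hess}
\end{align}
so that $\psi-\frac12\mu\gamma|\cdot|^2$ is convex on $\Sym$.

We call $\JJ=\psi'(\B)$ the \emph{entropy variable}. Unlike $\B$, it is
subject to no constraint. Indeed, $\psi'$ keeps the eigenvectors of $\B$ and
applies $h'$ to its eigenvalues, and $h'$ is an increasing bijection of
$(0,\infty)$ onto $\R$ because $0<\gamma<1$. Hence $\psi'$ is a bijection of
$\PD$ onto $\Sym$. By \eqref{hess} and the inverse function theorem, the map
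\[
\beta:=(\psi')^{-1}:\Sym\to\PD
\]
is smooth, and $\beta'(\JJ)=\psi''(\beta(\JJ))^{-1}$ is positive definite.
As $\psi'$ is bounded on each sublevel set of $\psi$, we also have
\begin{equation}\label{grow1}
\psi(\beta(\JJ))\to\infty\quad\text{as }|\JJ|\to\infty.
\end{equation}

The Legendre transform $\psi^*(\JJ):=\JJ\cdot\beta(\JJ)-\psi(\beta(\JJ))$ is
smooth on $\Sym$ and has the gradient $\beta$. Thus, for fixed $\A\in\PD$,
\[
d(\A,\JJ):=\psi(\A)+\psi^*(\JJ)-\A\cdot\JJ
\]
is a strictly convex function of $\JJ$. Both this function and its gradient
$\beta(\JJ)-\A$ vanish at $\JJ=\psi'(\A)$. It therefore has a positive
minimum on the unit sphere centred at that point and, by convexity, grows at
least linearly outside the sphere. Consequently,
\begin{equation}\label{grow2}
d(\A,\JJ)\ge0\qquad\text{and}\qquad
d(\A,\JJ)\to\infty\quad\text{as }|\JJ|\to\infty.
\end{equation}

\subsection{The energy balance}
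We recall the computation from \cite{BBM} in which \eqref{mom} is multiplied
by $\ve$ and \eqref{eqB} by $\JJ=\psi'(\B)$. By \eqref{grad}, the product
$\B\JJ$ equals the symmetric matrix $\Sb(\B)$. Therefore
\[
(2\B\,\Wv-2a\B\,\Dv)\cdot\JJ=(2\Wv-2a\Dv)\cdot\Sb(\B)=-2a\Sb(\B)\cdot\nn\ve.
\]
Diagonalizing $\B$, we find that
$\Pb(\B)\cdot\JJ=\mu\sum_i(\delta_1+\delta_2b_i)
(\frac{1-\gamma}{b_i}+\gamma)(b_i-1)^2$, which is equal to
\begin{align*}
r(\B)&:=\mu(1-\gamma)\delta_1|\B^{\frac12}-\B^{-\frac12}|^2
+\mu\gamma\delta_2|\B^{\frac32}-\B^{\frac12}|^2\\
&\qquad+\mu(\gamma\delta_1+(1-\gamma)\delta_2)|\B-\I|^2.
\end{align*}
Finally, $\nn\B\cdot\nn\JJ=\sum_k\psi''(\B)\pp_k\B\cdot\pp_k\B$ is given by
\eqref{hess}. Altogether, whenever $\ve\in W^{1,2}(\Omega)$ and
$\B\in C^1(\overline\Omega;\PD)$, we have almost everywhere in $\Omega$
\begin{equation}\label{point}
\begin{split}
&(\ve\cdot\nn)\ve\cdot\ve+(2\nu\Dv+2a\Sb(\B))\cdot\nn\ve\\
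&\quad+\big((\ve\cdot\nn)\B+2\B\,\Wv-2a\B\,\Dv+\Pb(\B)\big)\cdot\JJ
+\lambda\nn\B\cdot\nn\JJ\\
&\qquad=\ve\cdot\nn\big(\tfrac12|\ve|^2+\psi(\B)\big)+\xi(\ve,\B),
\end{split}
\end{equation}
with the rate of dissipation
\[
\xi(\ve,\B):=2\nu|\Dv|^2+\mu\lambda\gamma|\nn\B|^2
+\mu\lambda(1-\gamma)\sum_{k=1}^3|\B^{-\frac12}\pp_k\B\,\B^{-\frac12}|^2
+r(\B).
\]
Accordingly, the total energy and the total dissipation of a pair
$u=(\ve,\B)$ are
\[
E(u):=\ii\big(\tfrac12|\ve|^2+\psi(\B)\big),\qquad
D(u):=\ii\xi(\ve,\B)+\sigma\int_{\pp\Omega}|\ve|^2.
\]

\subsection{Notation}
The norms of $L^q(\Omega)$ and $W^{1,2}(\Omega)$ are $\norm{\cdot}_q$ and
$\norm{\cdot}_{1,2}$. The inner products of $L^2(\Omega)$ and
$L^2(\pp\Omega)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_{\pp\Omega}$, and
$\scal{\cdot,\cdot}$ is a duality pairing. Boundary values are traces. As in
\cite{BBM}, $\LH$ and $\WV$ are the closures, in $L^2(\Omega)$ and in
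$W^{1,2}(\Omega)$, of the smooth solenoidal fields tangent to $\pp\Omega$.
The duals of $\WV$ and $W^{1,2}(\Omega)$ are $\WVd$ and $W^{-1,2}(\Omega)$.
Pairs $u=(\ve,\B)$ will be elements of the separable Hilbert spaces
\[
\cH:=\LH\times L^2(\Omega;\Sym),\qquad
\cV:=\WV\times W^{1,2}(\Omega;\Sym),
\]
and $\cV\subset\cH\subset\cV^*$ in the usual way. The letter $C$ stands for
constants that depend only on the data.

On a bounded Lipschitz domain, polynomials are dense in $W^{1,2}(\Omega)$,
and this space embeds continuously into $L^6(\Omega)$ and compactly into
$L^2(\Omega)$. We shall also use Korn's inequality
$\norm{\ve}_{1,2}\le C(\norm{\ve}_2+\norm{\Dv}_2)$, valid for all
$\ve\in W^{1,2}(\Omega)$; see \cite{Nitsche}.

\section{Weak solutions and the existence theorem}\label{secmain}

For $u=(\ve,\B)\in\cV$ and $w=(\fit,\A)\in\cV$, we put
$\scal{F,w}:=\scal{\fe,\fit}$ and
\begin{equation}\label{N}
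\begin{split}
\scal{N(u),w}&:=((\ve\cdot\nn)\ve,\fit)+(2\nu\Dv+2a\Sb(\B),\nn\fit)
+\sigma(\ve,\fit)_{\pp\Omega}\\
&\quad+\big((\ve\cdot\nn)\B+2\B\,\Wv-2a\B\,\Dv+\Pb(\B),\A\big)
+\lambda(\nn\B,\nn\A).
\end{split}
\end{equation}
By the inequalities of H\"older and Sobolev and the trace theorem,
$N:\cV\to\cV^*$ is a continuous polynomial map of degree two, and
\begin{equation}\label{Nbound}
\begin{split}
\norm{N(u)}_{\cV^*}
&\le C\big(1+\norm{u}_{1,2}+\norm{u}_3\norm{\nn u}_2+\norm{u}_4^2\big)\\
&\le C\big(1+\norm{u}_{1,2}+\norm{u}_2^{\frac12}\norm{u}_{1,2}^{\frac32}\big).
\end{split}
\end{equation}

\begin{definition*}
A pair $u=(\ve,\B):Q\to\R^3\times\PD$ is a \emph{weak solution} of
\eqref{div}--\eqref{ic} with the initial value $u_0=(\ve_0,\B_0)$ if
\begin{gather}
u\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV),\qquad
\pp_tu\in L^{\frac43}(0,T;\cV^*),\label{reg}\\
\int_0^T\scal{\pp_tu+N(u),w}=\int_0^T\scal{F,w}
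\qquad\text{for all }w\in L^4(0,T;\cV),\label{weak}\\
\lim_{t\to0_+}\norm{u(t)-u_0}_2=0.\label{att}
\end{gather}
It \emph{satisfies the energy inequality} if
\begin{equation}\label{EN}
E(u(t))+\int_0^tD(u)\le E(u_0)+\int_0^t\scal{\fe,\ve}
\qquad\text{for every }t\in(0,T).
\end{equation}
\end{definition*}

This is the definition of \cite{BBM}, written for the pair $u$. The second
condition in \eqref{reg} means that $\pp_t\ve\in L^{4/3}(0,T;\WVd)$ and
$\pp_t\B\in L^{4/3}(0,T;W^{-1,2}(\Omega))$. The choices
$w=(\fit,\mathbb{O})$ and $w=(\boldsymbol0,\A)$ in \eqref{weak} are the weak
forms of \eqref{mom} and \eqref{eqB}.

\begin{theorem*}[Bathory, Bul\'{\i}\v{c}ek, M\'alek]
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $T>0$, and assume
\eqref{par}. Let $\fe\in L^2(0,T;\WVd)$ and $\ve_0\in\LH$, and let
$\B_0:\Omega\to\PD$ satisfy
\[
\B_0\in L^2(\Omega),\qquad-\ii\ln\det\B_0<\infty.
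\]
Then problem \eqref{div}--\eqref{ic} has a weak solution for which the
energy inequality holds.
\end{theorem*}

The obstacle to a direct Galerkin proof is that the energy estimate calls
for the test function $\psi'(\B)$, which contains $\B^{-1}$. If $\B$ is
sought in a finite-dimensional space, it need not stay positive definite,
and even when it does, $\psi'(\B)$ is generally not in that space. We
therefore seek $\JJ$ in the finite-dimensional space and \emph{define}
$\B:=\beta(\JJ)$. Both problems then disappear. What remains to be checked
is that $\JJ$ does not blow up at a fixed level of approximation and that it
has a suitable initial value. Both points follow from \eqref{grow1},
\eqref{grow2} and Fatou's lemma. No bound on $\JJ$ that is uniform in the
approximation is ever needed, because $\JJ$ does not occur in \eqref{weak}.

Earlier proofs get around the obstacle by altering the equations. In
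\cite{BBM}, the elastic stress, the stretching terms and the relaxation
terms are multiplied by a cut-off built from the least eigenvalue of $\B$.
A first limit, based on auxiliary estimates, removes the discretization of
$\B$. A minimum principle then shows that $\B^{-1}$ is an admissible test
function. Two more limits remove the cut-off and the discretization of
$\ve$, and a further argument extends \eqref{EN} from almost all to all
times. The scheme was adapted to the two-dimensional torus in \cite{BMR}.
Another route, due to Barrett and Boyaval \cite{BB}, is to regularize the
logarithm in the free energy and to recover positive definiteness in a
separate limit; see also \cite{LT} and, for a related three-dimensional
model, \cite{GT}. The proof below has one approximation parameter and one
energy estimate, and it uses the chain rule in time only for ordinary
differential equations.

The change of unknown itself is a well-known device. Equations of the form
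$\pp_t\beta(\JJ)+\dots=0$, with $\beta$ the gradient of a convex function,
were treated by Alt and Luckhaus \cite{AL}. Enforcing pointwise constraints
through entropy variables is the boundedness-by-entropy method for
cross-diffusion systems \cite{BDPS,Jungel}, and Galerkin schemes in these
variables are studied in \cite{BPS,Egger}. In computational rheology, the
parametrization of $\B$ by its logarithm \cite{FK} also builds in
positivity. Closest to our setting is the work of Agosti, Lasarzik and Rocca
\cite{ALR}. They use the Legendre transform of the energy and an abstract
form of the identity \eqref{key} below in a time-discrete min-max scheme,
and they obtain energy-variational solutions, a weaker notion, for the
present model with $\lambda=0$. Our compactness argument is that of Hopf
\cite{Hopf}. What we add is the observation that, for
\eqref{div}--\eqref{ic}, the entropy variable makes Hopf's method work with
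no further layer of approximation.

\begin{remark*}
The proof uses only that $\WV$ is a closed subspace of $W^{1,2}(\Omega)$,
dense in $\LH$, whose elements are solenoidal and have zero normal trace. It
does not use that $\sigma$ is strictly positive. Hence it also covers the
no-slip and the perfect slip boundary conditions.
\end{remark*}

\section{Proof of the Theorem}

The assumptions on the initial data say that $u_0=(\ve_0,\B_0)\in\cH$ and
$E(u_0)<\infty$.

\subsection{Galerkin approximation in the entropy variable}
Let $V_1\subset V_2\subset\dots$ be any finite-dimensional subspaces of
$\WV$ with dense union. Let $X_n$ be the space of $\Sym$-valued polynomials
of degree at most $n$, and put $\cV_n:=V_n\times X_n$. The union of the
spaces $\cV_n$ is dense in $\cV$, and thus in $\cH$.

We shall use the following observation twice. Let $n$ be fixed, and let
$g:\Omega\times\Sym\to[0,\infty)$ be a Carath\'eodory function such that,
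for almost every $x$, $g(x,\JJ)\to\infty$ as $|\JJ|\to\infty$. Then
\begin{equation}\label{coer}
\Big\{\JJ\in X_n:\ \ii g(x,\JJ(x))\,\mathrm{d}x\le K\Big\}
\quad\text{is bounded for every }K<\infty.
\end{equation}
Otherwise this set would contain a sequence with $\norm{\JJ_k}_2\to\infty$.
Since $\dim X_n<\infty$, a subsequence of $\JJ_k/\norm{\JJ_k}_2$ would
converge uniformly to a nonzero element of $X_n$. Along it,
$|\JJ_k(x)|\to\infty$ on a set of positive measure, and Fatou's lemma would
contradict the bound $K$.

\subsubsection{Initial values}
The functional
\[
\JJ\mapsto\ii d(\B_0,\JJ)=\ii\psi(\B_0)+\ii\psi^*(\JJ)-(\B_0,\JJ)
\]
is finite and smooth on $X_n$. By \eqref{grow2} and \eqref{coer}, it attains
its minimum at some $\JJ_n^0\in X_n$. With $\B_n^0:=\beta(\JJ_n^0)$, the
vanishing of its derivative at $\JJ_n^0$ means that $(\B_n^0-\B_0,\A)=0$ for
all $\A\in X_n$. Since $\psi$ is convex and $\psi'(\B_n^0)=\JJ_n^0\in X_n$,
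this gives
\[
\ii\psi(\B_0)\ge\ii\psi(\B_n^0)+(\JJ_n^0,\B_0-\B_n^0)=\ii\psi(\B_n^0).
\]
Let $\ve_n^0$ be the $L^2$-orthogonal projection of $\ve_0$ onto $V_n$. Then
$u_n^0:=(\ve_n^0,\B_n^0)$ satisfies
\begin{equation}\label{init}
E(u_n^0)\le E(u_0)\qquad\text{and}\qquad
(u_n^0,w)=(u_0,w)\quad\text{for all }w\in\cV_n.
\end{equation}

\subsubsection{The approximate problem}
We look for a curve $z_n=(\ve_n,\JJ_n)$ in $\cV_n$, starting at
$(\ve_n^0,\JJ_n^0)$, such that
\[
u_n:=(\ve_n,\B_n),\qquad\B_n:=\beta(\JJ_n),
\]
solves
\begin{equation}\label{gal}
(\pp_tu_n,w)+\scal{N(u_n),w}=\scal{F,w}\qquad\text{for all }w\in\cV_n.
\end{equation}
By construction, $\B_n(t)$ is smooth and positive definite on
$\overline\Omega$. For $w=(\fit,\A)$ we have
\[
(\pp_tu_n,w)=(\pp_t\ve_n,\fit)+(\beta'(\JJ_n)\pp_t\JJ_n,\A).
\]
Hence, for the coordinates $c(t)$ of $z_n(t)$ in a basis of $\cV_n$, the
system \eqref{gal} has the form $M(c)c'=G(c)+\ell(t)$. Here $M$ and $G$ are
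continuous, $\ell\in L^2(0,T)$, and $M(c)$ is positive definite because
$\beta'$ is. Carath\'eodory's theorem provides an absolutely continuous
solution on a maximal interval $I\subset[0,T]$ containing $0$, and
$I=[0,T]$ if $c$ is bounded on $I$.

\subsubsection{Energy identity and uniform estimates}
We integrate \eqref{point}, written for $(\ve_n,\B_n)$, over $\Omega$. The
transport term drops out, since $\ve_n\in L^6(\Omega)$ is solenoidal with
zero normal trace and $\frac12|\ve_n|^2+\psi(\B_n)\in W^{1,3/2}(\Omega)$.
Thus
\begin{equation}\label{key}
\scal{N(u_n),z_n}=D(u_n).
\end{equation}
Moreover, $(\pp_tu_n,z_n)=\frac{\mathrm d}{\mathrm dt}E(u_n)$ because
$\JJ_n=\psi'(\B_n)$. The admissible choice $w=z_n(t)$ in \eqref{gal}
therefore yields
\begin{equation}\label{ENn}
\frac{\mathrm d}{\mathrm dt}E(u_n)+D(u_n)=\scal{\fe,\ve_n}
\qquad\text{a.e.\ in }I.
\end{equation}
The definitions of $E$ and $D$ and Korn's inequality give
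\begin{equation}\label{korn}
\norm{u_n}_2^2\le C(1+E(u_n)),\qquad
\norm{u_n}_{1,2}^2\le C(1+E(u_n)+D(u_n)).
\end{equation}
So, by Young's inequality,
$\scal{\fe,\ve_n}\le\frac12(1+E(u_n)+D(u_n))+C\norm{\fe}_{\WVd}^2$, and
Gronwall's lemma together with \eqref{init} leads to
\begin{equation}\label{est}
\sup_{t\in I}E(u_n(t))+\int_ID(u_n)\le C.
\end{equation}
This bounds $\ve_n$ in $V_n$. It also bounds $\JJ_n$ in $X_n$, for fixed
$n$, by \eqref{grow1} and \eqref{coer} with $g=\psi\circ\beta$. Hence
$I=[0,T]$. From \eqref{est}, \eqref{korn} and \eqref{Nbound} we conclude
that, uniformly in $n$,
\begin{equation}\label{unif}
\sup_{t\in[0,T]}\norm{u_n(t)}_2+\norm{u_n}_{L^2(0,T;\cV)}
+\norm{N(u_n)}_{L^{4/3}(0,T;\cV^*)}\le C.
\end{equation}

\subsection{Limit \texorpdfstring{$n\to\infty$}{n to infinity}}
Subsequences will not be relabelled. Let $w\in\cV_m$ and $n\ge m$. By
\eqref{gal} and \eqref{init},
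\begin{equation}\label{integ}
(u_n(t),w)=(u_0,w)+\int_0^t\scal{F-N(u_n),w}\qquad\text{for all }t\in[0,T].
\end{equation}

\subsubsection{Compactness}
By \eqref{unif} and \eqref{integ}, the functions $t\mapsto(u_n(t),w)$,
$n\ge m$, are bounded in $C^{0,1/4}([0,T])$. The Arzel\`a--Ascoli theorem and
a diagonal argument give a subsequence along which they converge uniformly
for every $w\in\bigcup_m\cV_m$. By density and the first bound in
\eqref{unif}, the same holds for every $w\in\cH$. Hence there is a bounded,
weakly continuous function $u=(\ve,\B):[0,T]\to\cH$ with $u(0)=u_0$ such
that
\begin{equation}\label{c1}
u_n(t)\wc u(t)\quad\text{weakly in }\cH\text{ for every }t\in[0,T].
\end{equation}
By dominated convergence, $u_n\wc u$ in $L^2(0,T;\cH)$. The second bound in
\eqref{unif} improves this to
\begin{equation}\label{c2}
u_n\wc u\quad\text{weakly in }L^2(0,T;\cV).
\end{equation}

To obtain strong convergence, put $e_n:=u_n-u$, fix $\eta>0$, and consider
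the uniformly bounded functions
\[
q_n(t):=\max\big\{0,\ \norm{e_n(t)}_2^2-\eta\norm{e_n(t)}_{1,2}^2\big\}.
\]
Fix $t$ with $u(t)\in\cV$. Along any subsequence with $q_n(t)>0$, the
functions $e_n(t)$ are bounded in $W^{1,2}(\Omega)$, so they tend to zero in
$L^2(\Omega)$ by \eqref{c1} and the compact embedding. Thus $q_n\to0$ almost
everywhere, and
\[
\limsup_{n\to\infty}\int_0^T\norm{e_n}_2^2
\le\limsup_{n\to\infty}\int_0^T\big(q_n+\eta\norm{e_n}_{1,2}^2\big)\le C\eta.
\]
As $\eta$ is arbitrary, $e_n\to0$ in $L^2(Q)$. Using
$\norm{e_n}_4^2\le C\norm{e_n}_2^{1/2}\norm{e_n}_{1,2}^{3/2}$ and passing to
a subsequence, we get
\begin{equation}\label{c3}
u_n\to u\quad\text{strongly in }L^2(0,T;L^4(\Omega))\text{ and a.e.\ in }Q.
\end{equation}

\subsubsection{The weak formulation}
We let $n\to\infty$ in \eqref{integ}, with $t$ and $w$ fixed. There are
three kinds of terms in \eqref{N}. Those that are affine in $u_n$, including
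the boundary term, converge by \eqref{c2}. In the convective and stretching
terms, a component of $\nn u_n$ multiplies a component of $u_n\otimes w$.
The former converges weakly in $L^2(Q)$, and the latter strongly in $L^2(Q)$
by \eqref{c3}, since $w\in L^4(\Omega)$. The remaining terms pair $\A$ or
$\nn\fit$ with $\B_n^2$, which tends to $\B^2$ in $L^1(0,T;L^2(\Omega))$ by
\eqref{c3}. So \eqref{integ} holds with $u$ in place of $u_n$.

By \eqref{Nbound}, $N(u)\in L^{4/3}(0,T;\cV^*)$. Since $\bigcup_m\cV_m$ is
dense in $\cV$, we arrive at
\[
u(t)=u_0+\int_0^t(F-N(u))\quad\text{in }\cV^*\text{ for all }t\in[0,T].
\]
Hence $\pp_tu=F-N(u)$ in $L^{4/3}(0,T;\cV^*)$, which proves \eqref{reg} and
\eqref{weak}.

\subsubsection{Positive definiteness and the energy inequality}
The functional $E:\cH\to[0,\infty]$ is convex. It is lower semicontinuous by
Fatou's lemma, because $\psi$ is nonnegative and lower semicontinuous on
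$\Sym$. Therefore it is weakly lower semicontinuous, and \eqref{c1} and
\eqref{est} give
\begin{equation}\label{lscE}
E(u(t))\le\liminf_{n\to\infty}E(u_n(t))\le C
\qquad\text{for every }t\in[0,T].
\end{equation}
Since $\psi=+\infty$ outside $\PD$, it follows that, for every $t$, the
tensor $\B(t)$ is positive definite almost everywhere in $\Omega$.

Next we check, term by term, that
\begin{equation}\label{lscD}
\int_0^tD(u)\le\liminf_{n\to\infty}\int_0^tD(u_n)
\qquad\text{for every }t\in[0,T].
\end{equation}
For the terms with $|\Dv|^2$ and $|\nn\B|^2$ and for the boundary term, this
follows from \eqref{c2}. For the term $r(\B)$ it follows from \eqref{c3} and
Fatou's lemma, as $r$ is nonnegative and continuous on $\PD$. It remains to
consider, for $k=1,2,3$, the tensors
$\Gb_n:=\B_n^{-1/2}\pp_k\B_n\,\B_n^{-1/2}$. By \eqref{est}, we may assume
that $\Gb_n\wc\Gb$ in $L^2(Q)$. We also have $\B_n^{1/2}\to\B^{1/2}$ in
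$L^4(Q)$, because the convergence holds almost everywhere and
$|\B_n^{1/2}|^4=(\tr\B_n)^2$ converges in $L^1(Q)$. Hence
\[
\pp_k\B_n=\B_n^{\frac12}\Gb_n\B_n^{\frac12}\wc\B^{\frac12}\Gb\B^{\frac12}
\quad\text{weakly in }L^1(Q).
\]
In view of \eqref{c2}, this identifies $\Gb=\B^{-1/2}\pp_k\B\,\B^{-1/2}$,
and the weak lower semicontinuity of the $L^2$-norm completes the proof of
\eqref{lscD}.

By \eqref{ENn} and \eqref{init}, we have for every $t\in[0,T]$
\[
E(u_n(t))+\int_0^tD(u_n)\le E(u_0)+\int_0^t\scal{\fe,\ve_n}.
\]
Letting $n\to\infty$ and using \eqref{lscE}, \eqref{lscD} and \eqref{c2}, we
obtain \eqref{EN}.

\subsubsection{Attainment of the initial data}
Put $\kappa:=\frac12\min\{1,\mu\gamma\}$. By Section~\ref{secfree}, the
functional $E-\kappa\norm{\cdot}_2^2$ is convex, so we can use the standard
uniform convexity argument (cf.\ \cite{ALR}). The parallelogram law gives
\[
\frac{\kappa}{2}\norm{u(t)-u_0}_2^2
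\le E(u(t))+E(u_0)-2E\Big(\frac{u(t)+u_0}{2}\Big).
\]
Let $t\to0_+$. Then $\limsup E(u(t))\le E(u_0)$ by \eqref{EN}. Moreover,
$u(t)\wc u_0$ in $\cH$, so that $\liminf E(\frac12(u(t)+u_0))\ge E(u_0)$ by
weak lower semicontinuity. The upper limit of the right-hand side is thus at
most zero. This proves \eqref{att}, and with it the Theorem.\qed

\end{document}
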